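\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}
\def\T{{\mathsf T}}
\def\p{{\mathfrak p}}
\def\var{\operatorname{var}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Phase transitions for nonlinear interval maps]
{The order of phase transitions for nonlinear infinitely branched interval maps}
\author{Claude}
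\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonlinear interval maps with the same Markov structure as the piecewise linear family studied by Bruin and Todd. Assuming only H\"older distortion, we classify their conformal measures. If the $n$-th branch differs from a limit by $\eps_n=o(n^{-2})$, we prove that the pressure is $C^1$ and piecewise analytic. If $\sum n\eps_n<\infty$, every transition between transience and positive recurrence has order $2,6,10,\dots$. All these orders occur, and both conditions on $\eps_n$ are optimal. The results apply to the induced maps of Fibonacci polynomials, which the linear family was designed to model.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper asks which phase transitions can occur for a class of infinitely branched interval maps with small images, when the branches are neither linear nor copies of one another. Given $1=a_{-1}=a_0>a_1>a_2>\cdots\to0$, we consider maps $F$ such that
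$$
F:W_n:=(a_n,a_{n-1})\to(0,a_{n-2})
$$
is an absolutely continuous homeomorphism for each $n\ge1$.

If $a_n=\lambda^n$ and the branches are affine and increasing, $F$ is van Strien's model $F_\lambda$ of an induced Fibonacci map, first studied by Stratmann \& Vogt \cite{SV}. Bruin \& Todd \cite{BT} computed the pressure of $-t\log|F_\lambda'|$, identified it with the conformal pressure, and found a single phase transition. It has second order, lies at $\lambda^t=\frac12$, and separates transience from positive recurrence. Gr\"oger, Jaerisch \& Kesseb\"ohmer \cite{GJK} recently placed $F_\lambda$ in a class of reflected random walks driven by a nonlinear map. They express the pressure through that of the driving map, and characterise second order transitions by the non-vanishing of a covariance. Both papers rest on a formula for the pressure which comes from exact self-similarity. The induced map of a smooth Fibonacci map is self-similar only in the limit, so no such formula is available for it. Moreira \& Smania \cite{MS} studied Lebesgue measure and dimension for walks of that kind.

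We assume that itineraries separate points. Disregarding the countably many preimages of the $a_n$, we identify $F$ with the shift $\sigma$ on
$$
\Sigma=\{x\in\N^{\N_0}:x_{i+1}\ge x_i-1\text{ for all }i\}.
$$
A point is determined by its \emph{level} $x_0$ and its \emph{steps} $\omega_i=x_{i+1}-\max\{x_i,2\}$. So $\Sigma=\N\times\Omega$, where $\Omega=\{-1,0,1,\dots\}^{\N_0}$. For a function $g$ on $\Omega$, let $\var_jg$ be its largest oscillation on a cylinder of length $j$, and for $\theta\in(0,1)$ put
$$
|g|_\theta=\sup_{j\ge1}\theta^{-j}\var_jg,\qquad \|g\|=\sup|g|+|g|_\theta .
$$

\begin{definition}
The map $F$ belongs to $\cF$ if $-\log|F'|$ agrees almost everywhere with a function $\varphi(n,\omega)=\varphi_n(\omega)$ such that $\sup_n\|\varphi_n\|<\infty$ for some $\theta$. Given a non-increasing sequence $\eps_n\to0$, we call $F$ \emph{asymptotically self-similar with rate $\eps_n$} if moreover $\|\varphi_n-\varphi_\infty\|=O(\eps_n)$ for some $\varphi_\infty$.
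\end{definition}

The \emph{pressure} is $P(t)=\sup\{h(\mu)+t\int\varphi\,d\mu\}$, where $\mu$ runs over the invariant probability measures. A measure attaining the supremum is an \emph{equilibrium state}. A probability measure $m$ is \emph{$(t,p)$-conformal} if $m(\sigma E)=\int_Ee^{p-t\varphi}\,dm$ for Borel sets $E$ on which $\sigma$ is injective. We call $t$ positive recurrent, null recurrent or transient if $t\varphi$ is so in Sarig's sense, see Section~\ref{sec:conformal}. Our first result needs no self-similarity.

\begin{maintheorem}\label{thm:A}
Let $F\in\cF$ and $t\in\R$. A $(t,p)$-conformal measure $m_{t,p}$ exists if and only if $p\ge P(t)$, and it is unique. It is conservative if $p=P(t)$ and $t$ is recurrent. In all other cases $m_{t,p}$-almost every orbit converges to $0$.
\end{maintheorem}

For asymptotically self-similar $F$, let $\p(t,s)$ be the pressure of $t\varphi_\infty(\omega)+s\omega_0$ on the full shift $\Omega$, and define
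$$
P_\infty(t):=\min_{s<0}\p(t,s).
$$
This function is real analytic. For $F_\lambda$ it equals $\log[4\lambda^t(1-\lambda)^t]$. As in \cite{BT}, a phase transition has \emph{order} $j$ if $P$ is $C^{j-1}$ but not $C^j$ there. We call $t_0$ a \emph{crossing} if it is the common endpoint of an interval of transient parameters and an interval of positive recurrent ones. The following is our main result.

\begin{maintheorem}\label{thm:B}
Let $F\in\cF$ be asymptotically self-similar with rate $\eps_n=o(n^{-2})$.
\begin{enumerate}
\item $P(t)\ge P_\infty(t)$, with strict inequality exactly when $t$ is positive recurrent. The set $\cN$ of null recurrent parameters has no accumulation points. Outside $\cN$ the recurrence type is locally constant and $P$ is analytic. Moreover $P$ is $C^1$ everywhere.
\item For each crossing $t_0$ there is an odd integer $k\ge1$ such that
$$
P(t)-P_\infty(t)=|t-t_0|^{2k+o(1)}
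$$
as $t\to t_0$ from the recurrent side. If $\sum n\eps_n<\infty$, then this difference is asymptotic to $c|t-t_0|^{2k}$ with $c>0$, and the phase transition has order exactly $2k$.
\item If $\eps_n$ decays exponentially, then $P$ is analytic except at the crossings.
\item If $\varphi_\infty$ is constant, then $\cN$ has at most one point on each side of $0$, and each point of $\cN$ is a crossing with $k=1$.
\end{enumerate}
An equilibrium state exists if and only if $P(t)>P_\infty(t)$. It is then unique and absolutely continuous with respect to $m_{t,P(t)}$.
\end{maintheorem}

So when $\sum n\eps_n<\infty$ a crossing has order $2,6,10,\dots$, and it has order $2$ if the limit branch is linear. The next theorem shows that neither the list of orders nor the two hypotheses on $\eps_n$ can be improved.

\begin{maintheorem}\label{thm:C}
\
\begin{enumerate}
\item For each odd $k\ge1$ there is $F\in\cF$, with $\varphi_n=\varphi_\infty$ for all $n\ge2$, which has a crossing of order $2k$.
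\item For every rate with $\sum n\eps_n=\infty$ there is $F\in\cF$ with affine branches, asymptotically self-similar with rate $\eps_n$, which has a crossing of order $3$.
\item There is $F\in\cF$ with affine branches, asymptotically self-similar with rate $n^{-2}$, which has a first order phase transition. At that parameter an equilibrium state exists although $P=P_\infty$.
\end{enumerate}
\end{maintheorem}

We can now treat the maps for which $F_\lambda$ was a model. They are defined in Section~\ref{sec:fib}.

\begin{corollary}\label{cor:fib}
Let $\ell\ge4$ be even and let $F$ be the induced map of the Fibonacci polynomial $c-x^\ell$. Then $F\in\cF$, and $F$ is asymptotically self-similar with exponential rate. Hence its pressure is $C^1$ and piecewise analytic, and all its phase transitions have order congruent to $2$ modulo $4$. For large $\ell$ there is a phase transition in $(-1,0)$.
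\end{corollary}

We do not decide whether $k=1$ for these polynomials. Note that the corollary concerns the induced map. The pressure of the unimodal map is a different function, studied for linear models in \cite{BT2}.

Several ideas in the proofs come from elsewhere. We detect recurrence by a version of Sarig's discriminant \cite{S3}, and the main task is to control it at $p=P_\infty(t)$, where it is singular in $p$. The quadratic law and the condition $\sum n\eps_n<\infty$ are suggested by threshold theory for Schr\"odinger operators, see Klaus \& Simon \cite{KS}. The borderline role of $n^{-2}$ is known for wetting models \cite{LN,CDH}. Section~\ref{sec:green} adapts to transfer operators the Wiener--Hopf factorisation and the `shift technique' for structured Markov chains \cite{BLM}.

The paper is organised as follows. Section~\ref{sec:conformal} proves Theorem~\ref{thm:A}. In Section~\ref{sec:walks} we pass to a wider class of random walks. Section~\ref{sec:green} continues the Green's function of the limit walk analytically through its singularity, and this leads to Theorem~\ref{thm:B} in Section~\ref{sec:null}. Sections~\ref{sec:examples} and~\ref{sec:fib} prove Theorem~\ref{thm:C} and Corollary~\ref{cor:fib}.

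\section{Conformal measures for $F$}\label{sec:conformal}

In this section we classify the conformal measures of all bounded H\"older potentials on $\Sigma$. Throughout, $c,C$ are positive constants which may change from line to line, and $\asymp$ means equality up to such factors.

\subsection{Recurrence}

Let $\phi$ be a weakly H\"older potential on a mixing countable Markov shift, with transfer operator $L_\phi g(x)=\sum_{\sigma y=x}e^{\phi(y)}g(y)$ and ergodic sums $S_j\phi$. Let $Z_j(\phi)$ be the sum of $e^{S_j\phi}$ over the points of period $j$ in a fixed state, and let $Z_j^*(\phi)$ be the part coming from first returns. The \emph{Gurevich pressure} is $P_G(\phi)=\lim\frac1j\log Z_j(\phi)$. The potential is \emph{recurrent} if $\sum e^{-jP_G}Z_j=\infty$, and \emph{transient} otherwise. A recurrent potential is \emph{positive recurrent} if $\sum je^{-jP_G}Z_j^*<\infty$, and \emph{null recurrent} otherwise. We use the following results.

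\begin{itemize}
\item[(S1)] If $\phi$ is recurrent, there is a conservative measure $m$, finite on cylinders, with $L_\phi^*m=e^{P_G}m$. The Ces\`aro means of $e^{-jP_G}Z_j$ tend to $0$ in the null recurrent case, and have positive lower limit in the positive recurrent case \cite[Theorem 1]{S2}.
\item[(S2)] If $\phi$ is bounded and the entropy is finite, then $P_G$ equals the variational pressure. An equilibrium state exists if and only if $\phi$ is positive recurrent. It is then unique and absolutely continuous with respect to $m$. See \cite{S1,S2,BS}.
\item[(S3)] On $\Sigma$ the zero potential is transient, with pressure $\log4$ \cite{BT}.
\end{itemize}

\subsection{Existence and uniqueness}

Theorem~\ref{thm:A} is the case $\phi=t\varphi-p$ of the next result. The existence proof is the usual Martin kernel construction, used for locally compact shifts in \cite{Th,Sh}. Our shift is not locally compact, so tightness has to be checked.

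\begin{theorem}\label{thm:conformal}
Let $\phi:\Sigma\to\R$ satisfy $\sup_n\|\phi_n\|<\infty$. A probability measure with $L_\phi^*m=m$ exists if and only if $P_G(\phi)\le0$. It is unique, non-atomic and positive on cylinders. It is conservative if $\sum Z_j(\phi)=\infty$, and otherwise $x_j\to\infty$ for $m$-almost every $x$.
\end{theorem}

\begin{proof}
Compute $Z_j$ at $W_1$, and write $W_{\ge n}=\bigcup_{i\ge n}W_i$ and $W_{\ge0}=\Sigma$. Since $\phi$ is bounded, any probability measure with $m\ge L_\phi^*m$ satisfies
\begin{equation}\label{eq:tail}
m(W_n)\ge c\,m(W_{\ge n-1}),\quad\text{and hence}\quad m(W_{\ge n})\le(1-c)^{n-1}.
\end{equation}

Suppose $L_\phi^*m=m$. Then $m(W_1)\ge c$ and $m(W_{n+1})\ge c\,m(W_n)$. By bounded distortion,
\begin{equation}\label{eq:cyl}
m\big([x_0\cdots x_{j-1}]\cap\sigma^{-j}E\big)\asymp e^{S_j\phi(x)}m(E)\quad\text{for }E\subset W_{\ge x_{j-1}-1},
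\end{equation}
with constants independent of $m$. So cylinders have positive measure. Comparing $E=W_n$ with $E=W_{n+1}$, we see that each cylinder carries at most a fixed proportion, less than $1$, of the mass of its parent. Thus there are no atoms. Also $1=\int L_\phi^j1\,dm\ge cZ_j(\phi)$, so $P_G(\phi)\le0$.

For uniqueness, fix $n\ge2$. By \eqref{eq:cyl}, an orbit below level $n$ enters $W_{\ge n}$ at the next step with conditional probability at least $c\,m(W_{\ge n})$. So almost every orbit enters $W_{\ge n}$. Splitting $W_1$ according to the itinerary before the first entry gives
$$
1\asymp m(W_1)\asymp m(W_{\ge n})\sum_u\sup_{[u]}e^{S_{|u|}\phi},
$$
where $u$ runs over the admissible words which start with $1$ and have all symbols below $n$. The sum does not depend on $m$. By \eqref{eq:cyl}, any two solutions therefore satisfy $m\ge cm'$, with $c$ depending only on $\phi$. Let $\kappa$ be maximal with $m\ge\kappa m'$. If $\kappa<1$, then $(m-\kappa m')/(1-\kappa)$ is a solution and dominates $cm'$, contradicting maximality. So $m=m'$.

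For existence, assume $P_G(\phi)\le0$. A word which can precede the symbol $K$ becomes a loop at $1$ when we put $1$ before it and $K,K-1,\dots,1$ after it. Hence
\begin{equation}\label{eq:loop}
L_\phi^j1\le C_KZ_{j+K}(\phi)\quad\text{on }W_K.
\end{equation}
Choose $x^K\in W_K$. By \eqref{eq:loop}, the measure $\sum_{j\ge0}(L_{\phi-1/K}^*)^j\delta_{x^K}$ is finite. Let $m_K$ be its normalisation. Then $m_K\ge L_{\phi-1/K}^*m_K$, with equality outside $W_K$. So \eqref{eq:tail} holds for $m_K$, uniformly in $K$. Moreover, for a cylinder $E$ of length $j$ and large $K$,
$$
m_K(E\cap\sigma^{-j}W_{\ge n})\le C^j(1-c)^{n-1}.
$$
Pass to a subsequence along which the mass of every cylinder converges. These tail bounds show that the limit masses of the $W_n$ add up to $1$, and that the limit mass of a cylinder is the sum of those of its children. So the subsequence converges weakly to a probability measure $m$. Since $L_\phi1_E$ is bounded and continuous for each cylinder $E$, we get $L_\phi^*m=m$.

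If $\sum Z_j<\infty$, then $\sum_jm(\sigma^{-j}W_K)=\int_{W_K}\sum_jL_\phi^j1\,dm$ is finite by \eqref{eq:loop}, and the Borel--Cantelli Lemma gives $x_j\to\infty$ almost surely. Otherwise $P_G(\phi)=0$ and $\phi$ is recurrent. The conservative measure in (S1) is finite because $\sigma W_1=\Sigma$, so it is a multiple of $m$.
\end{proof}

\section{Random walks and Gurevich pressure}\label{sec:walks}

In this section we set up the general framework for Theorem~\ref{thm:B}, and deal with the parameters where $P>P_\infty$.

\subsection{The setting}

Let $\cA$ be a finite or countable alphabet and $\Omega=\cA^{\N_0}$. Let $\cH$ be the Banach algebra of complex functions on $\Omega$ with $\|g\|<\infty$. Let $\psi:\cA\to\{-1,0,1,\dots\}$ take the value $-1$ and some positive value. We regard $\psi$ as a function of $\omega_0$. Consider
$$
\hat\sigma(n,\omega)=(\tau(n,\omega_0),\sigma\omega)\quad\text{on }\N\times\Omega,
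$$
where $\tau(n,a)-n-\psi(a)$ is bounded, and is identically zero for large $n$. This is a countable Markov shift with states $(n,a)$, which we assume to be mixing. The real potential $\varphi(n,\omega)=\varphi_n(\omega)$ satisfies $\|\varphi_n-\varphi_\infty\|\le C\eps_n$, where $|\varphi_\infty|_\theta<\infty$. We allow $\varphi_\infty$ to be unbounded, and write $P(t)=P_G(t\varphi)$.

Let $\p(t,s)$ be the pressure of $t\varphi_\infty+s\psi$ on $\Omega$, and let $\cD\subset\R^2$ be the interior of the set where it is finite. We fix an open interval $\cI$ such that, for $t\in\cI$, the function $\p(t,\cdot)$ has a minimum at a point $s_0(t)$ with $(t,s_0(t))\in\cD$. Put $P_\infty(t)=\p(t,s_0(t))$.

For $F\in\cF$ we have $\psi(a)=a$ and $\tau(n,a)=\max\{n,2\}+a$. Then $\p(t,s)$ is within $|t|\sup|\varphi_\infty|$ of $-\log(e^s(1-e^s))$ for $s<0$, so we can take $\cI=\R$.

\begin{theorem}\label{thm:walk}
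Let $\eps_n=o(n^{-2})$. Then either every $t\in\cI$ is null recurrent, or statements (1)--(3) of Theorem~\ref{thm:B} hold on $\cI$.
\end{theorem}

\begin{remark}
The mixing walks in \cite[Theorem 2.7]{GJK} fit this setting with $\varphi_n\equiv\varphi_\infty$. For them $P(t)=\inf_{s\le0}\p(t,s)$, as shown there, so $k$ is the order of vanishing of the drift $\partial_s\p(t,0)$.
\end{remark}

For a potential $\phi$, the \emph{operator of a word} $w$ sends $g$ to $e^{S_{|w|}\phi(w\,\cdot)}g(w\,\cdot)$. Paths of $\hat\sigma$ have operators in the same way. We use three standard facts, see \cite{AD,MU}.

\begin{itemize}
\item[(F1)] The operator of $w$ has norm at most $C\inf|e^{S_{|w|}\phi(w\,\cdot)}|$ on $\cH$, where $C$ depends only on a bound for $|\phi|_\theta$.
\item[(F2)] For real $\phi$, consider a sum of such operators over a prefix-free set of words, or of paths joining finitely many levels in a primitive pattern. If it maps $1$ to a bounded function, then its spectral radius is a simple eigenvalue, and the rest of its spectrum lies in a smaller disc. The eigenfunction is positive with bounded distortion, and the eigenmeasure charges each level. (The proof by cone contraction does not need the cylinders to cover $\Omega$.)
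\item[(F3)] The transfer operator $\cL_{t,s}$ of $t\varphi_\infty+s\psi$, its eigenvalue $e^{\p(t,s)}$, its eigenfunction $h_{t,s}$ and its eigenmeasure $\nu_{t,s}$ extend holomorphically to a neighbourhood of $\cD$. Under the Gibbs state, $\psi$ satisfies the Central Limit Theorem with mean $\partial_s\p$ and variance $\partial_s^2\p$. For real $\alpha$, the number $e^{\p(t,s)}$ lies in the spectrum of $\cL_{t,s+i\alpha}$ only if $e^{i\alpha\psi}=v\circ\sigma/v$ for a continuous $v$ of modulus $1$.
\end{itemize}

Here $\partial_s^2\p>0$, since $\psi$ takes different values at two fixed points. So $s_0$ and $P_\infty$ are analytic. Fix $t_0\in\cI$. Near $(t_0,s_0(t_0))$ we have $\p(t,s)-P_\infty(t)=(s-s_0(t))^2u(t,s)$, where $u$ is holomorphic and positive at that point. Solving $z=(s-s_0)\sqrt u$ gives a holomorphic function $s(t,z)$ with $\partial_zs(t_0,0)>0$. We put
\begin{equation}\label{eq:spm}
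s_\pm=s(t,\pm z),\quad\text{so that}\quad \p(t,s_\pm)=P_\infty(t)+z^2 .
\end{equation}

\subsection{Inducing}

Let $Y=\{1,\dots,N\}\times\Omega$. We call $N$ \emph{admissible} if $\tau(n,a)=n+\psi(a)$ for $n>N$ and the first return map to $Y$ is mixing. All large $N$ are admissible, and for $F\in\cF$ every $N$ is. Let $R_{t,p}$ be the sum of the operators of the first return paths to $Y$, for the potential $t\varphi-p$. If $R_{t,p}1$ is bounded, let $\Lambda(t,p)$ be its leading eigenvalue on $\cH^N$. Otherwise put $\Lambda(t,p)=\infty$. Note that $\Lambda(t,p+q)\le e^{-q}\Lambda(t,p)$ for $q>0$.

\begin{lemma}\label{lem:induce}
The series $\sum e^{-jp}Z_j(t\varphi)$ converges if and only if $\Lambda(t,p)<1$. If $P(t)<\infty$, then $\Lambda(t,P(t))\le1$, with equality exactly when $t$ is recurrent. A recurrent $t$ is null recurrent if and only if $(1-\Lambda(t,p))/(p-P(t))\to\infty$ as $p\downarrow P(t)$.
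\end{lemma}

\begin{proof}
On $Y$ we have $\sum_iR_{t,p}^i1=\sum_jL_{t\varphi-p}^j1_Y$. Finitely many paths suffice to connect all levels of $Y$ to and from a fixed state in $Y$. By (F1) and (F2),
$$
R_{t,p}^i1\asymp\Lambda(t,p)^i\quad\text{and}\quad 1+\sum_je^{-jp}Z_j\asymp\sum_{i\ge0}\Lambda(t,p)^i .
$$
The constants are uniform while $p$ is bounded and $\Lambda\le1$. This proves the first statement. Letting $p\downarrow P(t)$ gives $R_{t,P(t)}^i1\le C$ by monotone convergence, which proves the second. By (S1), null recurrence is equivalent to $(p-P(t))\sum e^{-jp}Z_j\to0$, which proves the third.
\end{proof}

A word is a \emph{first passage word} if the partial sums of $\psi$ along it reach $-1$ for the first time at its end. Let $\Gamma_{t,p}$ be the sum of the operators of these words, for the potential $t\varphi_\infty-p$.

\begin{lemma}\label{lem:passage}
Let $t$ be real and near $t_0$, let $z\ge0$ be small, and put $p=P_\infty(t)+z^2$. Then $\nu_{t,s_-}\Gamma_{t,p}=e^{s_-}\nu_{t,s_-}$. For each $m\ge1$ there is $c>0$, independent of $t$ and $z$, such that
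\begin{equation}\label{eq:free}
\big(\Gamma_{t,P_\infty(t)}^m-\Gamma_{t,p}^m\big)1\ge cz .
\end{equation}
\end{lemma}

\begin{proof}
Write $\nu=\nu_{t,s_-}$. The invariant set $\{\inf_jS_j\psi=-\infty\}$ has full $\nu$-measure. For $z>0$ this holds because the mean of $\psi$ is negative. For $z=0$ the Central Limit Theorem gives it Gibbs measure at least $\frac12$, and we use ergodicity. So the cylinders of the first passage words partition $\Omega$ up to a null set. On each of them $S_{|w|}\psi=-1$, and conformality gives $\nu(\Gamma_{t,p}g)=e^{s_-}\nu(g)$.

In particular $\Gamma_{t,P_\infty(t)}$ has leading eigenvalue $e^{s_0(t)}$, with an eigenfunction $c\le g\le1$. The integral of the left side of \eqref{eq:free} against $\nu$ is therefore at least $(e^{ms_0(t)}-e^{ms_-})\nu(g)\ge cz$. Bounded distortion makes this a pointwise bound.
\end{proof}

\begin{lemma}\label{lem:spr}
On $\cI$ we have $P_\infty\le P<\infty$. If $P(t_0)>P_\infty(t_0)$, then $t_0$ is positive recurrent and $P$ is analytic near $t_0$.
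\end{lemma}

\begin{proof}
By \eqref{eq:free}, the series $\Gamma_{t,p}1$ has infinite $p$-derivative at $P_\infty(t)$. So it diverges for $p<P_\infty(t)$. Since $\eps_n\to0$, for such $p$ we get $\Lambda(t,p)=\infty$ when $N$ is large. Hence $P\ge P_\infty$.

The sum of $\psi$ along a first return path is bounded in terms of $N$. So the paths of length $j$ contribute at most
$$
C_N\exp\big(j(P_\infty(t)+C|t|\eps_N-p)\big)
$$
to $\|R_{t,p}\|$. Thus $\Lambda<1$ for large $p$, and $P<\infty$. If $P(t_0)>P_\infty(t_0)$, the same bound shows that $R_{t,p}$ is holomorphic near $(t_0,P(t_0))$ for large $N$. So $\Lambda$ is analytic there, with $\partial_p\Lambda<0$. By Lemma~\ref{lem:induce} and the Implicit Function Theorem, $P$ is the analytic solution of $\Lambda(t,p)=1$, and $t_0$ is positive recurrent.
\end{proof}

\section{The Green's function of the limit walk}\label{sec:green}

In this section we study the limit walk, killed on reaching level $0$, at $p=P_\infty(t)+z^2$. For complex $t$ and $z=0$ the sums over paths need not converge absolutely, so we continue them by a factorisation.

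Let $M_j$ be the sum of the operators of the letters $a$ with $\psi(a)=j$, for the potential $t\varphi_\infty+s_+\psi-p$. Since $\cD$ is open, there is $\eta>0$ with $\|M_j\|\le Ce^{-3\eta j}$ for $(t,z)$ near $(t_0,0)$. The transfer operator of the killed walk is the matrix $Q=(M_{n-m})_{n,m\ge1}$. For $r>0$ define the sector
$$
\cS=\{z:|z|\le r,\ |\arg z|\le\pi/4\}\ni0 .
$$

\begin{proposition}\label{prop:green}
For small $r$ there are operators $G_{nm}$ on $\cH$, holomorphic in $|t-t_0|,|z|<3r$, such that $G=\sum_{j\ge0}Q^j$ for real $t$ and $z\ge0$. They satisfy
\begin{equation}\label{eq:G0}
\|G_{nm}\|\le C\min\{n,m\}e^{C|z|m},
\end{equation}
and for $z\in\cS$,
\begin{equation}\label{eq:G1}
\|G_{nm}\|\le C\min\{n,m\},\qquad\|\partial_zG_{nm}\|\le Cm\min\{n,m\}.
\end{equation}
\end{proposition}

\begin{proof}
For a Laurent series $A(\zeta)=\sum A_j\zeta^j$ let $\T(A)=(A_{n-m})_{n,m\ge1}$. Then $\T(AB)=\T(A)\T(B)$ if $A$ has no positive powers or $B$ has no negative powers. We have $I-Q=\T(D)$, where
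$$
D(\zeta)=I-\sum_j\zeta^jM_j=I-e^{-p}\cL_{t,s_++\log\zeta}.
$$
Put $\rho=e^{s_--s_+}$, and define a projection by $\Pi g=h_{t,s_+}\nu_{t,s_-}(g)/\nu_{t,s_-}(h_{t,s_+})$. By \eqref{eq:spm}, $D(1)\Pi=0$ and $\Pi D(\rho)=0$. We remove these two zeros by setting
\begin{align*}
B(\zeta)&=(I-\rho\zeta^{-1}\Pi)^{-1}D(\zeta)(I-\zeta\Pi)^{-1}\\
&=\Big(I-\Pi+\frac{\zeta\,\Pi}{\zeta-\rho}\Big)D(\zeta)\Big(I-\Pi+\frac{\Pi}{1-\zeta}\Big).
\end{align*}
Here $D\Pi$ is divisible by $1-\zeta$, and $\Pi D$ by $\zeta-\rho$. The function $\Pi D\Pi/(1-\zeta)$ vanishes at $\zeta=\rho$ when $z\ne0$, and so also when $z=0$. Hence $B$ is holomorphic in $(t,z,\zeta)$, for $(t,z)$ near $(t_0,0)$ and $e^{-2\eta}<|\zeta|<e^{2\eta}$.

Let $\mathscr B$ be the Banach algebra of operator matrices $K$ with finite norm $\sum_je^{\eta|j|}\sup_{n-m=j}\|K_{nm}\|$.

\begin{claim}
After decreasing $\eta$, the matrix $\T(B)$ is invertible in $\mathscr B$ at $(t,z)=(t_0,0)$.
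\end{claim}

\begin{proof}
Now $\rho=1$. Write $h,\nu$ for the eigendata at $(t_0,s_0(t_0))$. For $|\zeta|=1$ and $\zeta\ne1$, the operator $D(\zeta)$ is invertible by (F3), as there is a fixed point with $\psi=-1$. So $B(\zeta)$ is invertible. Near $\zeta=1$,
$$
D(\zeta)^{-1}=\frac{\Pi(\zeta)}{1-\mu(\zeta)}+O(1),
$$
where $\mu(\zeta)$ and $\Pi(\zeta)$ are the leading eigenvalue and projection of $I-D(\zeta)$. The zero of $1-\mu$ at $1$ has order exactly two. Both $(I-\zeta\Pi)\Pi(\zeta)$ and $\Pi(\zeta)(I-\zeta^{-1}\Pi)$ vanish at $1$. So $B(\zeta)^{-1}$ stays bounded as $\zeta\to1$, and $B(1)$ is invertible too.

Let $\Gamma=e^{-s_0(t_0)}\Gamma_{t_0,P_\infty(t_0)}$. By Lemma~\ref{lem:passage}, $\nu\Gamma=\nu$, so the powers of $\Gamma$ are bounded. A first passage word consists of a letter with step $j$ followed by $j+1$ first passage words. Hence $\Gamma=\sum_{j\ge-1}\Gamma^{j+1}M_j$. Comparing coefficients, we obtain
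$$
D(\zeta)=(I-\zeta^{-1}\Gamma)(I-U(\zeta)),\qquad U(\zeta)=\sum_{i\ge0}\zeta^i\sum_{j\ge i}\Gamma^{j-i}M_j .
$$
Since $\Pi\Gamma=\Pi$, it follows that $B=B_-B_+$ with
$$
B_-(\zeta)=I-\zeta^{-1}(\Gamma-\Pi),\qquad B_+(\zeta)=(I-U(\zeta))(I-\zeta\Pi)^{-1}.
$$
The operator $\Gamma-\Pi$ maps into $\ker\nu$ and agrees with $\Gamma$ there. By (F2) its spectral radius is less than $1$. So $B_-$ is invertible on $|\zeta|\ge1$, including at $\infty$.

Therefore $B_+=B_-^{-1}B$ is holomorphic and invertible on the unit circle. In particular it has no pole at $1$, which means that $U(1)h=h$. As $\psi$ takes a positive value, for each $|\zeta|<1$ we have $U(|\zeta|)h\le(1-c)h$ with some $c>0$. By (F1), $U(\zeta)$ has spectral radius less than $1$. So $B_+$ is invertible on $|\zeta|\le1$. The coefficients of $B_\pm^{-1}$ thus decay exponentially, and $\T(B)=\T(B_-)\T(B_+)$ has inverse $\T(B_+^{-1})\T(B_-^{-1})$.
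\end{proof}

By the claim, $\T(B)^{-1}$ is holomorphic and bounded in $\mathscr B$ near $(t_0,0)$. Let $J^+$ and $J^-$ be the triangular matrices with $I$ on the diagonal and
$$
J^+_{ni}=\Pi\quad(i<n),\qquad J^-_{jm}=\rho^{m-j}\Pi\quad(j<m).
$$
Define $G=J^+\T(B)^{-1}J^-$. Each entry is a finite sum, so it is holomorphic, and
$$
\|G_{nm}\|\le C\max\{1,|\rho|\}^m\sum_{i\le n,\,j\le m}e^{-\eta|i-j|}\le C\max\{1,|\rho|\}^m\min\{n,m\}.
$$
We have $\log\rho=-zb(t,z)$ with $b$ holomorphic and $b(t_0,0)>0$. This gives \eqref{eq:G0}. For small $r$ it also gives $|\rho|\le1$ on $\cS$, and $|\rho|^m\le C$ within distance $r/m$ of $\cS$. Now \eqref{eq:G1} follows from Cauchy's estimate.

It remains to identify $G$. Let $t$ be real and $z>0$, so that $e^{-\eta}<\rho<1$. Give sequences in $\cH$ the norm $\sum_n\rho^{n/2}\|g_n\|$. On this space the three factors of
$$
I-Q=\T(I-\rho\zeta^{-1}\Pi)\,\T(B)\,\T(I-\zeta\Pi)
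$$
have the bounded inverses $J^-$, $\T(B)^{-1}$ and $J^+$. So $G=(I-Q)^{-1}$. By (F1), the norm of $Q^j$ is at most $C\exp\big(j(\p(t,\frac{s_++s_-}2)-p)\big)$, which decays exponentially by strict convexity. Hence $G=\sum Q^j$. The case $z=0$ follows by monotone convergence, applied to $e^{(m-n)s_+}G_{nm}$.
\end{proof}

\section{Null recurrent parameters}\label{sec:null}

In this section we treat the actual walk above level $N$ as a perturbation of the limit walk, and prove Theorems~\ref{thm:walk} and~\ref{thm:B}. Put
$$
\Delta(t,z)=\Lambda(t,P_\infty(t)+z^2)-1 .
$$

\begin{proposition}\label{prop:delta}
Suppose that $\eps_n=o(n^{-2})$ and $0<\beta<\frac13$, or that $\sum n\eps_n<\infty$ and $\beta=0$. For $N$ large and $r$ small, $\Delta$ extends continuously to $\{|t-t_0|<r\}\times\cS$. It is holomorphic in $t$ for each $z\in\cS$, and holomorphic in $z$ in the interior of $\cS$. For real $t$ and $z$,
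\begin{equation}\label{eq:twosided}
cz^{1+3\beta}\le\Delta(t,0)-\Delta(t,z)\le Cz^{1-3\beta}.
\end{equation}
If $\beta=0$, then $\partial_z\Delta$ extends continuously to $z=0$. If $\eps_n$ decays exponentially, then $\Delta$ is holomorphic in a full neighbourhood of $(t_0,0)$.
\end{proposition}

\begin{proof}
{\bf I: The perturbation series.} Label level $N+n$ by $n$. Let $V$ be the diagonal matrix whose $n$-th entry $V_n$ is multiplication by $e^{t(\varphi_{N+n}-\varphi_\infty)}-1$. Then $\|V_n\|\le\delta_n:=C\eps_{N+n}$. The matrix $K=G-I$ also satisfies \eqref{eq:G1}. With $C_0$ the constant there, choose an admissible $N$ so large that
\begin{equation}\label{eq:small}
C_0\sum_m\min\{n,m\}\,\delta_m\,m^\gamma\le\tfrac12n^\gamma\quad\text{for all }n\ge1\text{ and }\gamma\in\{\beta,1-\beta\}.
\end{equation}
For $\beta>0$ this is possible because $\sum_m\min\{n,m\}m^{\gamma-2}\le n^\gamma/(\gamma(1-\gamma))$. For $\beta=0$ use $\min\{n,m\}m^\gamma\le n^\gamma m$. Thus for $z\in\cS$ the matrix $KV$ has norm at most $\frac12$ with respect to $\|X\|_\gamma=\sup_nn^{-\gamma}\|X_n\|$.

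Let $f=(f_m)$ be a sequence of operators, holomorphic in $(t,z)$, with $\|f_m\|\le Ce^{-3\eta m}$. By \eqref{eq:G0}, for small $r$ the entries of $Gf$ are holomorphic and bounded uniformly in $n$. Put
\begin{equation}\label{eq:series}
X=\sum_{i\ge0}(KV)^iGf,\qquad \Phi(f)=M_{-1}(I+V_1)X_1 .
\end{equation}
When the matrix products are written out, $X_1$ is a multiple series of holomorphic terms. By \eqref{eq:small} it has a summable majorant independent of $t$ and $z\in\cS$. So $\Phi(f)$ has the continuity and holomorphy claimed for $\Delta$.

For real parameters $K=GQ$, and expanding products gives
$$
\sum_j(Q(I+V))^j=\sum_i(KV)^iG.
$$
The rearrangement is allowed, since replacing $V_n$ by $\delta_n$ yields a convergent series of positive operators. Let $E_m$ be the part of $L_{t\varphi-p}$ leading from $Y$ to level $N+m$, and take $f_m=e^{ms_+}E_m$. This decays as required, because the steps involved are $m+O(1)$. The factor $e^{ms_+}$ cancels the sum of $s_+\psi$ along a descent through $m$ levels. So $\Phi(f)$ is exactly the contribution to $R_{t,p}$ of the paths which leave $Y$, all of which return at level $N$. The other paths have length one, and their contribution is holomorphic. By (F2), $\Lambda$ is a holomorphic function of the operator near $R_{t_0,P_\infty(t_0)}$. So $\Delta$ inherits the regularity of $\Phi(f)$.

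\medskip
{\bf II: The upper bound.} We have $\|X\|_\beta\le C$. Suppressing $t$,
$$
(I-K(0)V)\big(X(z)-X(0)\big)=(K(z)-K(0))VX(z)+(Gf)(z)-(Gf)(0).
$$
By \eqref{eq:G1}, the $n$-th entry of the first term on the right has norm at most
$$
C\sum_m\min\{n,m\}\min\{1,|z|m\}\,\delta_m\,m^\beta\le C|z|^{1-3\beta}n^{1-\beta}\sum_mm^{1-\beta}\delta_m ,
$$
and the last sum is finite. The remaining difference is $O(|z|)$, uniformly in $n$. Using \eqref{eq:small} with $\gamma=1-\beta$, we get
\begin{equation}\label{eq:upper}
\|\Phi(f)(z)-\Phi(f)(0)\|\le C|z|^{1-3\beta}.
\end{equation}
This proves the upper bound in \eqref{eq:twosided}.

Let $\beta=0$, and differentiate the multiple series for $X_1$ term by term. By \eqref{eq:G1}, $(\partial_zK)V$ is bounded from $\|\cdot\|_0$ to $\|\cdot\|_1$. We apply \eqref{eq:small} with $\gamma=0$ to the right of the differentiated factor, and with $\gamma=1$ to its left. The terms with $i$ factors $V$ then have a majorant, independent of $t$ and $z\in\cS$, with sum at most $C(i+1)2^{-i}$. So $\partial_zX_1$ is continuous up to $z=0$.

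If $\eps_n$ decays exponentially, use \eqref{eq:G0}, with $\delta_me^{Crm}$ in place of $\delta_m$. For small $r$ and large $N$ the series \eqref{eq:series} then converges uniformly on the whole disc $|z|<r$.

\medskip
{\bf III: The lower bound.} Let $t$ and $z$ be real, and fix $m$ with $E_m\ne0$. For $\kappa\in\{-1,0,1\}$ put $\varphi^\kappa=\varphi_\infty+\kappa(\varphi-\varphi_\infty)$ and
$$
H_\kappa(\omega)=\sum_w\big(1-e^{-z^2|w|}\big)\exp\Big(tS_{|w|}\varphi^\kappa(N+m,w\omega)-|w|P_\infty(t)\Big),
$$
where $w$ runs over the concatenations of $m$ first passage words. By \eqref{eq:free}, $H_0\ge cz$. The bounds $\delta_n$ also serve for $\varphi^{-1}$. So \eqref{eq:upper}, applied to the sequence whose only non-zero term is $f_m=e^{ms_+}I$, gives $H_{-1}\le Cz^{1-3\beta}$. By the Cauchy--Schwarz inequality,
$$
H_1\ge H_0^2/H_{-1}\ge cz^{1+3\beta}.
$$
Let $g$ be the eigenfunction of $R_{t,P_\infty(t)}$ and $\mu$ the eigenmeasure of $R_{t,p}$. Both depend continuously on the parameters. Hence
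$$
\big(\Delta(t,0)-\Delta(t,z)\big)\mu(g)=\mu\big((R_{t,P_\infty(t)}-R_{t,p})g\big)\ge c\,\mu(\{N\}\times\Omega)\inf H_1,
$$
which completes the proof of \eqref{eq:twosided}.
\end{proof}

\begin{remark}\label{rem:N}
If $\varphi_n=\varphi_\infty$ for $n>N$, then $V=0$. In that case it is enough that $N$ is admissible.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Fix $t_0\in\cI$ and apply Proposition~\ref{prop:delta}. For real $t$ near $t_0$, Lemmas~\ref{lem:induce} and~\ref{lem:spr} give three cases.
\begin{itemize}
\item If $\Delta(t,0)<0$, then $P(t)=P_\infty(t)$ and $t$ is transient.
\item If $\Delta(t,0)=0$, then $P(t)=P_\infty(t)$ and $t$ is recurrent. It is null recurrent, since $-\Delta(t,z)/z^2\to\infty$ by \eqref{eq:twosided}.
\item If $\Delta(t,0)>0$, then $P(t)>P_\infty(t)$ and $t$ is positive recurrent.
\end{itemize}
So $\cN$ is locally the zero set of an analytic function, and its accumulation points form an open and closed subset of $\cI$. Assume $\cN\ne\cI$, so that there are none. Outside $\cN$ the type is locally constant and $P$ is analytic.

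Let $t_0\in\cN$. Then $\Delta(t,0)\sim a(t-t_0)^k$ with $a\ne0$ and $k\ge1$. The function $P$ is convex and finite, hence continuous. For positive recurrent $t$ near $t_0$, the number $z(t)=\sqrt{P(t)-P_\infty(t)}$ is therefore small, and $\Delta(t,z(t))=0$ by Lemma~\ref{lem:induce}. So \eqref{eq:twosided} gives
\begin{equation}\label{eq:z}
c|t-t_0|^{k/(1-3\beta)}\le z(t)\le C|t-t_0|^{k/(1+3\beta)}.
\end{equation}
In particular $P-P_\infty=o(|t-t_0|)$. Thus $P$ is differentiable everywhere and, being convex, is $C^1$. This proves (1).

The point $t_0$ is a crossing exactly when $k$ is odd. The integer $k$ might depend on $\beta$ through $N$, but at a crossing \eqref{eq:z} shows that it is the same for all small $\beta$. Letting $\beta\to0$ proves the first part of (2).

Now let $\sum n\eps_n<\infty$ and $\beta=0$. By \eqref{eq:twosided}, $b=-\partial_z\Delta(t_0,0)$ is positive, and
$$
\Delta(t,z)=(a+o(1))(t-t_0)^k-(b+o(1))z\quad\text{as }(t,z)\to(t_0,0),\ z\in\cS .
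$$
Put $z_0=a(t-t_0)^k/b$. Let $t$ range over a small complex sector with vertex $t_0$ and half-angle $\pi/(8k)$, centred on the recurrent side. Then the disc $|z-z_0|\le|z_0|/4$ lies in the interior of $\cS$. By Rouch\'e's Theorem, $\Delta(t,\cdot)$ has exactly one zero in it. This zero is holomorphic in $t$, is asymptotic to $z_0$, and equals $z(t)$ for real $t$. So $P-P_\infty-z_0^2$ extends holomorphically to the sector, where it is $o(|t-t_0|^{2k})$. By Cauchy's estimate, its $j$-th derivative is $o(|t-t_0|^{2k-j})$ for real $t$. On the transient side $P-P_\infty=0$. Hence $P$ is $C^{2k-1}$ and its derivative of order $2k$ jumps at $t_0$. This proves (2).

In the exponential case, the Implicit Function Theorem gives an analytic solution $\tilde z(t)\sim z_0$ of $\Delta(t,\tilde z)=0$, and $P=P_\infty+\max\{\tilde z,0\}^2$. This is analytic when $k$ is even, which proves (3).
\end{proof}

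\begin{proof}[Proof of Theorem~\ref{thm:B}]
By (S3), $t=0$ is transient. So Theorem~\ref{thm:walk} gives (1)--(3), and (S2) gives the statement on equilibrium states.

Let $\varphi_\infty$ be constant and $t_0\in\cN$. Then $P_\infty(t)=\log4+t\varphi_\infty$ is affine. By H\"older's inequality, for each $N$ the function $t\mapsto\log\Lambda(t,P_\infty(t))$ is convex on $\R$, with $+\infty$ allowed as a value. It is negative at $0$ and vanishes at $t_0$. So its derivative at $t_0$ is non-zero, that is, $k=1$. It is also negative between $0$ and $t_0$, so no point of $\cN$ lies there. This proves (4).
\end{proof}

\section{Piecewise linear examples}\label{sec:examples}

In this section we prove Theorem~\ref{thm:C}. The next lemma shows that it is enough to construct potentials.

\begin{lemma}
If $\chi:\Sigma\to\R$ satisfies $\sup_n\|\chi_n\|<\infty$, then there is $F\in\cF$ such that $\varphi-\chi$ is constant.
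\end{lemma}

\begin{proof}
Let $m$ be the measure given by Theorem~\ref{thm:conformal} for $\chi-P_G(\chi)$, and move it to $(0,1]$ by the coding of $F_{1/2}$. It is non-atomic and has full support, so $H(x)=m((0,x])$ is a homeomorphism. It sends $m$ to Lebesgue measure. By conformality, $F=H\circ F_{1/2}\circ H^{-1}$ has absolutely continuous branches, with $-\log F'=\chi-P_G(\chi)$ almost everywhere.
\end{proof}

The constant changes $P$ and $P_\infty$ by the same linear function, so we work with $t\chi$. We take $N=1$. In each example $\Lambda$ is simply the total weight of the first return loops at $W_1$.

First suppose that each $\chi_n$ is constant and $\chi_n\to0$. Then the branches of $F$ are affine and $P_\infty\equiv\log4$. Put $x=4e^{-p}$ and $c_n=e^{t\chi_n}/4$. For $n\ge2$ let $\gamma_n$ be the total weight of the first passages from level $n$ to level $n-1$, and let $\Theta_n=1+\gamma_n+\gamma_n\gamma_{n+1}+\cdots$. Splitting off the first step gives $\gamma_n=xc_n\Theta_n$. Hence
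\begin{equation}\label{eq:cf}
\Theta_n=\frac1{1-xc_n\Theta_{n+1}},\qquad A(t,x):=\Lambda(t,p)=xc_1\Theta_2 .
\end{equation}
This recursion determines the $\Theta_n$ as power series in $x$. For $\chi=0$ we get $\Theta_n=2/(1+\sqrt{1-x})$. So the number of first return loops of length $n$ is the Catalan number $\frac1n\binom{2n-2}{n-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
{\bf (1)} Let $\chi_\infty$ equal $-1$ if $\omega_0=-1$, equal $1$ if $\omega_0\in\{0,1\}$, and equal $-B$ otherwise. Then
$$
e^{\p(t,s)}=e^t+2\cosh(t+s)+e^{-Bt}\frac{e^{2s}}{1-e^s}.
$$
As $B\to\infty$, the Implicit Function Theorem gives $s_0(t)\to-t$ and $e^{P_\infty(t)}\to2+e^t$, uniformly in a complex neighbourhood of $t=1$.

Choose $n\ge k$ so that there are at least $3^n$ first return loops of length $n$, and select $3^n$ of them. Put $\chi_j=\chi_\infty$ for $j\ge2$. On the cylinder of the $i$-th selected loop, let $\chi_1$ be the constant which makes $S_n\chi$ equal to a given number $b_i$. On the rest of $W_1$ put $\chi_1=-B'$. Then
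\begin{equation}\label{eq:jet}
\Lambda(t,P_\infty(t))=e^{-nP_\infty(t)}\sum_{i=1}^{3^n}e^{tb_i}+e^{-B't}g_B(t).
\end{equation}
By Lemma~\ref{lem:passage}, $g_B$ equals $e^{-P_\infty(t)}/(1-e^{s_0(t)})$ minus finitely many analytic terms. It does not depend on $b=(b_i)$ or $B'$.

Take $b^0$ with $\sum_ie^{tb_i^0}=(2+e^t)^n$. Each of $0,1,\dots,n$ occurs among its entries. Consider the map sending $b$ to the $k$-jet at $t=1$ of $(2+e^t)^{-n}\sum_ie^{tb_i}$. It sends $b^0$ to the jet of the constant $1$. It is a submersion at $b^0$, because the $k$-jets of $te^{jt}$, $0\le j\le k$, are linearly independent. If we take $B$ large and then $B'$ large, the jet map of \eqref{eq:jet} is as $C^1$-close to this map as we like near $b^0$. So for small $a>0$ we can choose $B,B',b$ with
$$
\Delta(t,0)=a(t-1)^k+O(|t-1|^{k+1}).
$$
By Remark~\ref{rem:N} and the proof of Theorem~\ref{thm:walk}, $t=1$ is a crossing of order $2k$.

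\medskip
{\bf (2)} Let $\eps_n'=\min\{\eps_n,1/(8n^2)\}$. Then $\sum n\eps_n'=\infty$. Otherwise monotonicity would give $n^2\eps_n'\to0$, and so $\eps_n'=\eps_n$ for large $n$. For $n\ge2$ put
$$
\chi_n=\eps_n'\Big/\Big(1+\sum_{j\le n}j\eps_j'\Big).
$$
Then $\chi_n=o(n^{-2})$, and $\sum n\chi_n=\infty$ by the Abel--Dini Theorem.

At $t=2$ we have $c_n\le n^2/(4n^2-1)$ for $n\ge2$. Downward induction on the truncations of \eqref{eq:cf} gives $\Theta_n\le(2n-1)/(n-1)$ at $x=1$. So $A$ is holomorphic and bounded on $\{|t-1|<1\}\times\{|x|<1\}$. Choose $\chi_1$ so that $A(1,1)=1$. By Lemma~\ref{lem:induce} and Theorem~\ref{thm:B}, $t=1$ is a crossing with $k=1$. Thus $P-\log4$ vanishes on $[0,1]$ and equals $(t-1)^{2+o(1)}$ as $t\downarrow1$. In particular $P$ is not $C^3$ at $1$.

To show that it is $C^2$, write $\Theta_n=2(1+u_n)$ at $t=x=1$. Then $u_n\ge0$, and \eqref{eq:cf} reads
$$
1+2u_n=e^{\chi_n}(1+u_n)(1+u_{n+1}).
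$$
So $u_n\ge u_{n+1}+\chi_n$, and therefore $\sum u_n=\infty$. For $t\in[1,2]$, differentiating \eqref{eq:cf} gives $\partial_x\Theta_n\ge\frac x4\Theta_n^2\,\partial_x\Theta_{n+1}$. The coefficients of $\Theta_n$ increase with $t$ and dominate those of $2/(1+\sqrt{1-x})$. Hence for every $M$,
$$
\liminf_{x\uparrow1}\ \inf_{t\in[1,2]}\sqrt{1-x}\;\partial_x\Theta_2\ge\prod_{n=2}^M(1+u_n)^2 .
$$
It follows that $(1-x)A_x^2\to\infty$ as $x\uparrow1$, uniformly in $t\in[1,2]$.

By Stieltjes' theorem on continued fractions \cite{W}, $\Theta_2=\int(1-yx)^{-1}d\mu_t(y)$ for a measure $\mu_t$ on $[0,\infty)$. It is supported in $[0,1]$, since the series converges for $|x|<1$. So $0\le A_{xx}\le2A_x/(1-x)$. By Cauchy's estimate, near $t=1$ the derivatives $A_t$ and $A_{tt}$ are bounded and $|A_{tx}|\le C/(1-x)$. For $t>1$ the function $x(t)=4e^{-P(t)}$ solves $A(t,x)=1$. Thus $|x'|\le C/A_x\to0$ and
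$$
|x''|=\frac{|A_{tt}+2A_{tx}x'+A_{xx}x'^2|}{A_x}\le\frac C{A_x}+\frac C{(1-x)A_x^2}\to0\quad\text{as }t\downarrow1.
$$
So $P$ is $C^2$ at $1$.

\medskip
{\bf (3)} Let $g_1=1$ and $g_n=(n-1)/(2n)$ for $n\ge2$. Put $e^{\chi_n}=4g_n(1-g_{n+1})$, which equals $1-\frac2{n(n+1)}$ for $n\ge2$. Consider the Markov chain on $\N$ which moves from $n$ to $n+1$ with probability $g_n$, and to $n-1$ otherwise. The generating function of its loops at $n$ that stay at or above $n$, counted by half their length, satisfies \eqref{eq:cf} with $t=1$. So $A(1,x)$ is the generating function of half its return time to $1$. The chain is positive recurrent, since its reversible measure is proportional to $1/(n^2-1)$ for $n\ge2$. Hence $A(1,1)=1$ and $A_x(1,1)<\infty$.

By Lemma~\ref{lem:induce} and (S2), $P(1)=\log4$ and $\chi$ has an equilibrium state $\mu$. By Lemma~\ref{lem:spr} and convexity, $P=\log4$ on $[0,1]$. There is no measure of maximal entropy, by (S2) and (S3). So the right derivative of $P$ at $1$ is at least $\int\chi\,d\mu=\log4-h(\mu)>0$.
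\end{proof}

\begin{remark}
The construction in (1) also works for even $k$. The pressure is then analytic near $t=1$, and an equilibrium state exists for every $t$ near $1$ except $t=1$ itself.
\end{remark}

\section{Fibonacci polynomials}\label{sec:fib}

In this section we prove Corollary~\ref{cor:fib}. Let $f(x)=c-x^\ell$ have Fibonacci combinatorics, with $\ell\ge4$ even. Let $q_0,q_1,q_2,\ldots=1,2,3,5,\ldots$, let $z_k$ be the smallest positive zero of $f^{q_k}$, and put $d_k=|f^{q_k}(0)|$. Write $f_k=\pm f^{q_k}$, with the sign chosen so that $f_k(0)=d_k$. We use the following known facts.

\begin{itemize}
\item[(R1)] We have $d_{k+2}<z_k<d_{k+1}$. The map $f_k$ is a diffeomorphism from $(0,d_{k+1})$ onto $T_k=(-d_{k+2},d_k)$, and $f_k(z_{k+1})=z_{\max\{k-1,0\}}$. For large $k$, $f_k(x)=H_k(x^\ell)$, where $H_k$ is a diffeomorphism onto $(-d_{k-2},d_{k-4})$ with negative Schwarzian derivative. See \cite{BKNS}.
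\item[(R2)] There are $\lambda\in(0,1)$ and a function $g$, with $g'<0$ on $(0,\lambda]$, such that $d_{k+1}/d_k\to\lambda$ and $f_k(d_kx)/d_k\to g(x)$ uniformly in a complex neighbourhood of $[0,\lambda]$. Both limits are approached exponentially fast. This is Smania's theorem \cite{Sm} that the renormalisations of $f$ lie in the stable manifold of a hyperbolic $2$-cycle, read on the central branches. The two maps of the cycle share their central branch.
\item[(R3)] The numbers $\lambda^{-\ell}$ stay bounded as $\ell\to\infty$. This is part of the real bounds of \cite{BKNS}.
\end{itemize}

The \emph{induced map} is $F=f_{n-1}$ on $W_n=(z_n,z_{n-1})$. By (R1), it has the form described in the introduction once we rescale $z_0$ to $1$.

\begin{proof}[Proof of Corollary~\ref{cor:fib}]
Since $g(0)=1$ and $g(\lambda)=-\lambda^2$, the function $g$ has a simple zero $\xi\in(0,\lambda)$, and $z_k/d_k\to\xi$ exponentially fast. Also $z_{k-1}/d_k\to g(\lambda\xi)<1$. So $T_k$ contains a scaled neighbourhood of $F(W_{k+1})$, with scale independent of $k$. The inverse of $f_j$ maps $T_j$ onto $(0,d_{j+1})$, which lies in $T_k$ whenever $j\ge k-1$. Hence every inverse branch of every iterate of $F$ extends to the corresponding $T_j$. By the Koebe Principle, the iterates of $F$ have uniformly bounded distortion on cylinders.

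Each $W_m\subset F(W_n)$ occupies a proportion of $F(W_n)$ bounded away from $1$. So the first $j$ steps determine the relative position of a point in $W_n$ up to $C\theta^j$, for some $\theta<1$.

Let $\alpha_n:(0,1)\to W_n$ be the increasing affine map. By (R2), the functions $-\log|F'|\circ\alpha_n$ are uniformly bounded, uniformly Lipschitz, and converge exponentially fast. The first two properties give $F\in\cF$. For $n\ge2$ put
$$
\iota_{n,a}=\alpha_n^{-1}\circ(F|_{W_n})^{-1}\circ\alpha_{n+a}.
$$
An admissible composition of $j$ such maps has Lipschitz constant at most $C\theta^j$. By (R2), after increasing $\theta$, we have $\sup|\iota_{n+1,a}-\iota_{n,a}|\le C\theta^n$ uniformly in $a$. During their first $\lfloor n/2\rfloor$ steps, the orbits of $(n,\omega)$ and $(n+1,\omega)$ stay one level apart and do not go below level $n/2$. Replacing the maps $\iota$ one at a time gives $\sup|\varphi_{n+1}-\varphi_n|\le C\theta^{n/2}$. Therefore
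$$
\var_j(\varphi_{n+1}-\varphi_n)\le C\min\{\theta^{n/2},\theta^j\}\le C\theta^{n/4}\theta^{j/2},
$$
and $\varphi_n$ converges exponentially fast in the norm defined by $\theta^{1/2}$. So Theorem~\ref{thm:B} applies.

It remains to show that $P(-1)>P_\infty(-1)$ for large $\ell$. Since $t=0$ is transient, this gives a crossing in $(-1,0)$. Let $x\in W_{k+1}$ and $y=F(x)\in W_{k+1+a}$, and put $\Psi=H_k^{-1}$. By (R1), $|\Psi'|^{-1/2}$ is concave and positive on $(-d_{k-2},d_{k-4})$. Hence
$$
x^\ell=\int_y^{d_k}|\Psi'(v)|\,dv\le|\Psi'(y)|\int_y^{d_k}\frac{(d_{k-4}-y)^2}{(d_{k-4}-v)^2}\,dv\le|\Psi'(y)|\frac{(d_{k-4}-y)^2}{d_{k-4}-d_k}.
$$
Now $|F'(x)|=\ell x^{\ell-1}/|\Psi'(y)|$, while $x>d_{k+3}$ and $y>d_{k+a+3}$. Letting $k\to\infty$ and using (R3), we find on $\{\omega_0=a\}$ that
$$
e^{-\varphi_\infty}\le\ell\lambda^{-7}\frac{(1-\lambda^{a+7})^2}{1-\lambda^4}\le\lambda^{-7}\ell(1-\lambda)(a+7)^2\le C(a+7)^2,
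$$
with $C$ independent of $\ell$. So $P_\infty(-1)\le\p(-1,-\log2)$ is bounded above as $\ell\to\infty$.

On the other hand, $f$ has a fixed point $x_*\in W_1$, so $P(-1)\ge\log M$ with $M=\ell x_*^{\ell-1}$. As $f^2(0)<0$, we have $x_*+x_*^\ell=c>1$. If $M$ stayed bounded along a sequence $\ell\to\infty$, then $1-M/\ell<x_*<1$ for large $\ell$. Then $x_*^{\ell-1}$ would be bounded away from $0$, a contradiction. So $P(-1)\to\infty$, as required.
\end{proof}

\end{document}
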